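\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cto}{C^2(\omega)}
\newcommand{\Lw}{\mathcal{L}^2_\omega}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Q}[1]{\mathbb{Q}_{<#1}}
\newcommand{\oP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\otp}{\operatorname{otp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof that $\omega_1$ is Mahlo in $\cto$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magidor and V\"a\"an\"anen proved that if there is a Woodin limit of Woodin cardinals, then $\omega_1^V$ is strongly Mahlo in their inner model $\cto$. We give a simpler proof from the same assumption. The construction of a generic filter for the Levy collapse, which makes up most of their argument, is replaced by one induction on formulas. Beyond textbook facts we use only the existence of the stationary tower embedding at a Woodin cardinal. A short additional argument shows that $\omega_1^V$ is even measurable in $\cto$, which answers their first open question.
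\end{abstract}

\section{Introduction}

Let $\Lw$ be the logic whose second order quantifiers range over the countable relations on the domain. Running G\"odel's construction of $L$ with this logic produces an inner model $\cto$. It was introduced by Magidor and V\"a\"an\"anen \cite{MV}, continuing the study of inner models from extended logics in \cite{KMV1,KMV2}. Their main theorem on large cardinals in this model, \cite[Theorem 2.9]{MV}, says that a Woodin limit $\delta$ of Woodin cardinals makes $\omega_1^V$ strongly Mahlo in $\cto$.

Their plan, which we keep, is to take the embedding $j:V\to M\subseteq V[G]$ of the countable stationary tower at $\delta$ and to show that $\cto^M\subseteq V$. To carry it out they quote two further results: countable sequences of ordinals in $V[G]$ come from small forcing, and the set of $V$-regular cardinals below $\delta$ remains stationary in $V[G]$. They then shoot a club through this set. By a transfinite recursion along the club, using the universality and the chain condition of the Levy collapse, they build a generic for $\mathrm{Col}(\omega,{<}\delta)$ with the same reals as $V[G]$. Finally they apply homogeneity. The club can be avoided by a lemma of Woodin, which obtains the Levy generic by forcing with its initial segments (see \cite[Section 3.1]{Larson} and \cite{BB}). That route still needs a further generic extension, as well as the absorption and homogeneity properties of the collapse.

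In Section~\ref{mahlosec} we do without the Levy collapse altogether. We read the quantifier ``there is a countable $X$'' of $V[G]$ as ``some forcing of size less than $\delta$ adds a countable $X$''. An induction on formulas shows that this reading is correct. Since it makes no reference to $G$, the construction of $\cto^M$ can be performed in $V$. The fact about small forcing is proved here rather than quoted, and no result of \cite{MV} is used.

Several ingredients have earlier sources. The idea that small forcing supplies all witnesses goes back to Solovay \cite{Solovay}, and it underlies the absoluteness results for Solovay models in \cite{BB}. Lemma~\ref{restrict} is due to Woodin \cite[Section 2.7]{Larson}. That it follows from properties of the generic ultrapower alone was shown by Matsubara and Usuba \cite{MU} and by Tanno \cite{Tanno}; for single ideals see \cite{KLZ,CZ}. Our proof of it is a short variant of theirs. The bounding argument in Lemma~\ref{small} is also known, and appears for reals in \cite{Tanno}.

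Section~\ref{clubsec} is not needed for the Mahlo theorem. There we show that, under the same assumption, the club filter makes $\omega_1^V$ measurable in $\cto$. In \cite{MV} this is left open, and measurability is obtained for the model $C^2(\omega,\mathtt{aa})$ from a proper class of Woodin limits of Woodin cardinals.

\section{The inner model $\cto$ and the stationary tower.}\label{mahlosec}

We recall the definition from \cite{MV}. The levels $J'_\alpha$, for $\alpha$ zero or a limit ordinal, are defined together with a truth predicate $\Tr$. We start with $J'_0=\emptyset$ and take unions at limits of limit ordinals. The level $J'_{\alpha+\omega}$ is the closure of $J'_\alpha\cup\{J'_\alpha\}$ under the rudimentary functions and $x\mapsto x\cap\Tr$. For $\phi\in\Lw$ and $\vec a\in J'_\alpha$,
$$(\alpha,\phi(\vec a))\in\Tr\iff (J'_\alpha,\in,\Tr\rest\alpha)\models\phi(\vec a),$$
where $\Tr\rest\alpha$ consists of the pairs in $\Tr$ with first coordinate below $\alpha$. The union of the levels is $\cto$. It equals $L[\Tr]$, so it satisfies ZFC and has a canonical well-order defined from $\Tr$. The only step of the recursion that is not absolute is the evaluation of $\Lw$-formulas.

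A set $a$ of countable subsets of $X$ is \emph{stationary} if for every $F:X^{<\omega}\to X$ some member of $a$ is closed under $F$. In that case $X=\bigcup a$. We say that $\sigma$ \emph{catches} $a$ if $\sigma\cap\bigcup a\in a$. The \emph{countable stationary tower} $\Q\delta$ consists of the stationary sets in $V_\delta$, where $b\le a$ if $\bigcup a\subseteq\bigcup b$ and every member of $b$ catches $a$.

\begin{theorem}[Woodin, see {\cite[Section 2.7]{Larson}}]\label{tower}
Suppose $\delta$ is Woodin and $G$ is $\Q\delta$-generic over $V$. In $V[G]$ there is an elementary embedding $j:V\to M$, with $M$ transitive, such that
\begin{enumerate}
\item $j(\omega_1)=\delta$, and $M$ is closed under $\omega$-sequences in $V[G]$.
\item For all $a\in\Q\delta$, $a\in G$ if and only if $j[\bigcup a]\in j(a)$.
\end{enumerate}
\end{theorem}

In particular $\delta=\omega_1^{V[G]}$, and every element of $V_\delta$ is countable in $V[G]$.

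We also use the Intermediate Model Theorem (see \cite[Lemma 15.43 and Chapter 16]{Jech}) in the following form. If $V[K]$ is a generic extension by a poset of rank less than an inaccessible $\delta$, and $V\subseteq V[g]\subseteq V[K]$, then $V[K]$ is a generic extension of $V[g]$ by a poset of rank less than $\delta$.

For the rest of this section $\delta$ is a Woodin limit of Woodin cardinals, and $G$, $j$, $M$ are as in Theorem~\ref{tower}.

\begin{lemma}[Woodin]\label{restrict}
For unboundedly many $\gamma<\delta$, the set $G\cap\Q\gamma$ is $\Q\gamma$-generic over $V$.
\end{lemma}

\begin{proof}
Let $a\in\Q\delta$, and let $\gamma<\delta$ be any Woodin cardinal with $a\in V_\gamma$. It suffices to find $b\le a$ forcing that $G\cap\Q\gamma$ is generic. Let $b$ be the set of countable $\sigma\subseteq V_{\gamma+1}$ which catch $a$ and which, for every dense $D\subseteq\Q\gamma$ with $D\in\sigma$, catch some $d\in D\cap\sigma$.

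To see that $b$ is stationary, fix $F:V_{\gamma+1}^{<\omega}\to V_{\gamma+1}$. Let $g\ni a$ be $\Q\gamma$-generic, with embedding $i:V\to M'$. In $V[g]$ each $\bigcup d$, $d\in g$, is countable. So by closing off in $\omega$ steps we find in $V[g]$ a countable $Z\subseteq V_{\gamma+1}$ such that
\begin{enumerate}
\item $a\in Z$, and $Z$ is closed under $F$,
\item $\bigcup d\subseteq Z$ for all $d\in Z\cap g$,
\item $Z\cap g$ meets every dense $D\subseteq\Q\gamma$ with $D\in Z$.
\end{enumerate}
Then $i[Z]$ belongs to $M'$, is countable there, and is closed under $i(F)$. It catches $i(d)$ for every $d\in Z\cap g$, because $i[Z]\cap\bigcup i(d)=i[\bigcup d]\in i(d)$. Thus $i[Z]\in i(b)$. By elementarity, some member of $b$ is closed under $F$.

So $b$ is a condition below $a$. Suppose $b\in G$, that is, $j[V_{\gamma+1}]\in j(b)$. For each dense $D\subseteq\Q\gamma$ in $V$, the set $j[V_{\gamma+1}]$ catches $j(d)$ for some $d\in D$. This says that $j[\bigcup d]\in j(d)$, so $d\in G$. Finally, $G\cap\Q\gamma$ is a filter: if $c\in G$ is below $d,d'\in\Q\gamma$, then the projection $\{\sigma\cap(\bigcup d\cup\bigcup d'):\sigma\in c\}$ is in $G\cap\Q\gamma$ and is below $d$ and $d'$.
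\end{proof}

Let us call a poset \emph{small} if its rank is less than $\delta$. A \emph{small model} is a model $V[g]$, where $g\in V[G]$ is generic over $V$ for a small poset. Note that $V$ is a small model, and that $\delta$ is inaccessible in every small model.

\begin{lemma}\label{small}
Let $W$ be a small model.
\begin{enumerate}
\item Every condition of a small poset in $W$ belongs to a $W$-generic filter $h\in V[G]$. For every such $h$, the model $W[h]$ is small.
\item If $X\subseteq V$ is a countable set in $V[G]$, then for some such poset and filter $h$, $X$ belongs to $W[h]$ and is countable there.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The poset has fewer than $\delta$ dense subsets in $W$, and so only countably many in the sense of $V[G]$. A two-step iteration of small posets is equivalent to a small poset.

2. Let $W=V[g]$. We may assume $X\neq\emptyset$. In $V[G]$, let $f:\omega\to V$ list $g$ at the even places and $X$ at the odd places. Fix a name $\dot f$ for $f$, and choose $p_n\in G$ deciding $\dot f(n)$. Since $\delta=\omega_1^{V[G]}$, Lemma~\ref{restrict} gives $\gamma<\delta$ such that $K=G\cap\Q\gamma$ is generic and contains all the $p_n$. Now $f(n)=x$ if and only if some $p\in K$ forces $\dot f(n)=\check x$ in $\Q\delta$. Hence $f\in V[K]$, and so $W\subseteq V[K]$. By the Intermediate Model Theorem, $V[K]$ is the required $W[h]$.
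\end{proof}

The next lemma takes the place of the Levy collapse.

\begin{lemma}\label{truth}
There is an operation $T$, definable in $V$ from $\delta$ and independent of $G$, such that for every structure $\A\in V$,
$$T(\A)=\{\phi(\vec a):\phi\in\Lw,\ \vec a\in\A,\ V[G]\models\text{``}\A\models\phi(\vec a)\text{''}\}.$$
\end{lemma}

\begin{proof}
Let $A$ be the domain of $\A$. We translate each $\Lw$-formula $\phi$ into a first order formula $\phi^*(\A,s,\delta)$ of set theory, where $s$ is an assignment to the free variables of $\phi$. For atomic $\phi$, the formula $\phi^*$ says $\A\models\phi[s]$. The translation commutes with $\neg$ and $\wedge$, and it turns $\exists x$ into $\exists x\in A$. For an $n$-ary variable $X$, the formula $(\exists X\psi)^*$ says:
\begin{quote}
some condition in some poset of rank less than $\delta$ forces that there is a countable $X\subseteq A^n$ with $\psi^*(\A,s(X),\delta)$.
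\end{quote}
Here $s(X)$ is $s$ extended by the value $X$.

To treat all formulas at once, we evaluate $\phi^*$ in a set model. Let $\theta>\delta$ be the least regular cardinal of $V$ with $\A\in H_\theta$. The forcing theorem holds over $H_\theta^W$ for small models $W$, and $H_\theta^{W[h]}=H_\theta^W[h]$ for $h$ as in Lemma~\ref{small}.

\begin{claim}
If $W$ is a small model and $s$ is an assignment in $W$ whose second order values are countable in $W$, then
$$V[G]\models\text{``}\A\models\phi[s]\text{''}\iff H_\theta^W\models\phi^*(\A,s,\delta).$$
\end{claim}

We use induction on $\phi$, for all $W$ and $s$ simultaneously. The atomic case, the connectives and the first order quantifier are immediate. Let $\phi$ be $\exists X\psi$.

Suppose $X$ is a witness in $V[G]$. By Lemma~\ref{small}, $X$ is a countable set of a small model $W[h]$, where $h$ is generic for a small poset of $W$. By the induction hypothesis, $H_\theta^W[h]\models\psi^*(\A,s(X),\delta)$. So some condition in $h$ forces that such an $X$ exists, and $\phi^*$ holds in $H_\theta^W$.

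Conversely, suppose that a condition $p$ witnesses $\phi^*$ in $H_\theta^W$. Take $h\ni p$ as in Lemma~\ref{small}. Then $H_\theta^W[h]\models\psi^*(\A,s(X),\delta)$ for some $X\subseteq A^n$ countable in $W[h]$. As $W[h]$ is small, the induction hypothesis shows that $X$ is a witness in $V[G]$. The Claim is proved.

Taking $W=V$, we can put $T(\A)=\{\phi(\vec a):H_\theta^V\models\phi^*(\A,\vec a,\delta)\}$.
\end{proof}

\begin{theorem}[Magidor and V\"a\"an\"anen \cite{MV}]\label{mahlo}
If there is a Woodin limit of Woodin cardinals, then $\omega_1^V$ is strongly Mahlo in $\cto$.
\end{theorem}

\begin{proof}
In $V$, carry out the recursion defining $\cto$, but use $T$ to evaluate formulas. Call the resulting levels $J^\delta_\alpha$ and the resulting predicate $\Tr^\delta$. Since $M$ is closed under $\omega$-sequences, $M$ and $V[G]$ agree about $\Lw$-truth in structures that belong to $M$. Hence Lemma~\ref{truth} gives, by induction on $\alpha$,
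\begin{equation}\label{levels}
(J'_\alpha)^M=J^\delta_\alpha\quad\text{and}\quad(\Tr\rest\alpha)^M=\Tr^\delta\rest\alpha.
\end{equation}
In particular $\cto^M\subseteq V$.

Being Woodin, $\delta$ is strongly Mahlo in $V$. Every inaccessible cardinal of $V$ is inaccessible in $\cto^M$, and every club subset of $\delta$ in $\cto^M$ is a club in $V$. So $\delta=j(\omega_1)$ is strongly Mahlo in $\cto^M$. The theorem follows by the elementarity of $j$.
\end{proof}

\section{The club filter in $\cto$.}\label{clubsec}

So far we have used only that the right-hand sides in (\ref{levels}) lie in $V$. They are also independent of $G$, and this yields more. The model for the argument is Solovay's theorem that, under determinacy, every subset of $\omega_1$ contains or misses a club coded by a real (see \cite[Section 28]{Kanamori}). We use no determinacy. Our clubs come from the standard technique of embedding countable iterates back into $V$.

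Consider triples $p=(P,\lambda,\nu)$ such that $P$ is a countable transitive model of ZFC, $\nu$ is in $P$ a normal measure on $\lambda$, and all countable iterated ultrapowers $(P_\xi,\lambda_\xi,\nu_\xi)$ of $P$ by $\nu$ are well-founded. The critical points of such an iteration form a club $C_p=\{\lambda_\xi:\xi<\omega_1\}$ in $\omega_1$ (see \cite[Section 19]{Kanamori}). Let us call $A\subseteq\omega_1$ \emph{large} if $C_p\subseteq A$ for some such $p$.

Largeness of $A$ is a first order property of the structure $(\mathrm{HC},\in,A)$. The elements of $\mathrm{HC}$ are coded by well-founded relations on $\omega$. The logic $\Lw$ can quantify over such relations, and can say that a well-order of a subset of $\omega$ is isomorphic to a member of $A$. So there is a fixed $\Lw$-formula $\Lambda$ such that, provably in ZFC, for all limit $\alpha>\omega_1$ and all $A\subseteq\omega_1$ in $J'_\alpha$,
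\begin{equation}\label{large}
A\text{ is large}\iff(\alpha,\Lambda(A))\in\Tr.
\end{equation}
In particular, the set $U$ of large sets in $\cto$ is an element of $\cto$.

\begin{theorem}\label{measurable}
If there is a Woodin limit of Woodin cardinals, then $U$ is the restriction of the club filter on $\omega_1$ to $\cto$, and $U$ is a normal measure in $\cto$. Thus $\omega_1^V$ is measurable in $\cto$.
\end{theorem}

\begin{proof}
It suffices to show that for every $A\subseteq\omega_1$ in $\cto$, either $A$ or $\omega_1\setminus A$ is large. Indeed, large sets contain clubs, so $U$ is then the restriction of the club filter and is an ultrafilter in $\cto$. It inherits countable completeness and normality from the club filter.

Suppose $A$ is the first counterexample in the canonical well-order of $\cto$. Let $\delta$ be a Woodin limit of Woodin cardinals. For any $\Q\delta$-generic $G$, the set $j(A)$ is the first counterexample in the sense of $M$. By (\ref{levels}) and (\ref{large}), this set is determined by $\delta$ and $\Tr^\delta$. So there is $B\subseteq\delta$ in $V$ such that $j(A)=B$ for \emph{every} generic $G$.

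Since $\delta$ is Woodin, there is a measurable $\kappa<\delta$. Let $\mu$ be a normal measure on $\kappa$. Passing to the complements of $A$ and $B$ if necessary, we may assume $\kappa\in B$. We reach a contradiction by showing that $A$ is large.

\begin{claim}
There is $F:\kappa^{<\omega}\to\kappa$ such that $\otp(\sigma)\in A$ for every countable $\sigma\subseteq\kappa$ closed under $F$.
\end{claim}

Otherwise $a=\{\sigma\subseteq\kappa:\sigma\text{ is countable and }\otp(\sigma)\notin A\}$ is a condition in $\Q\delta$. For a generic $G\ni a$ we get $j[\kappa]\in j(a)$. Thus $\kappa=\otp(j[\kappa])\notin j(A)=B$, contrary to our assumption. The Claim is proved.

Let $\pi_0:P\to V_\delta$ be elementary, with $P$ countable and transitive, and with $\kappa$, $\mu$, $F$ in its range. Let $\pi_0(\lambda)=\kappa$ and $\pi_0(\nu)=\mu$. For $\xi<\omega_1$ we define elementary maps $\pi_\xi:P_\xi\to V_\delta$ commuting with the iteration maps. Given $\pi_\xi$, the family $\pi_\xi[\nu_\xi]$ is a countable subset of $\mu$. Pick $\eta$ in its intersection and put $\pi_{\xi+1}([f])=\pi_\xi(f)(\eta)$, which is elementary by \L o\'s's Theorem. At limits take the map induced on the direct limit.

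It follows that every $P_\xi$ is well-founded, so $C_p$ is defined for $p=(P,\lambda,\nu)$. The range of $\pi_\xi$ is an elementary submodel of $V_\delta$ containing $F$. Its intersection with $\kappa$ is therefore closed under $F$, and this intersection is $\pi_\xi[\lambda_\xi]$, of order type $\lambda_\xi$. By the Claim, $\lambda_\xi\in A$. Hence $C_p\subseteq A$, and $A$ is large.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Do large cardinals make every uncountable regular cardinal of $V$ strongly Mahlo in $\cto$? This is the second question of \cite{MV}. Our argument depends on $j(\omega_1)=\delta$ and does not address the larger regular cardinals.
\item How far can the assumption of Theorems~\ref{mahlo} and~\ref{measurable} be weakened? Finitely many Woodin cardinals are not enough. The model $M_n$ has a projective well-order of its reals \cite{Steel}, and so its version of $\cto$ contains all of its reals.
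\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB}
J.~Bagaria and R.~Bosch.
\newblock Solovay models and forcing extensions.
\newblock {\em J. Symbolic Logic}, 69(3):742--766, 2004.

\bibitem{CZ}
S.~Cox and M.~Zeman.
\newblock Ideal projections and forcing projections.
\newblock {\em J. Symbolic Logic}, 79(4):1247--1285, 2014.

\bibitem{Jech}
T.~Jech.
\newblock {\em Set theory}.
\newblock Springer-Verlag, Berlin, third millennium edition, 2003.

\bibitem{Kanamori}
A.~Kanamori.
\newblock {\em The higher infinite}.
\newblock Springer-Verlag, Berlin, second edition, 2003.

\bibitem{KMV1}
J.~Kennedy, M.~Magidor, and J.~V\"a\"an\"anen.
\newblock Inner models from extended logics: Part 1.
\newblock {\em J. Math. Log.}, 21(2):Paper No. 2150012, 2021.

\bibitem{KMV2}
J.~Kennedy, M.~Magidor, and J.~V\"a\"an\"anen.
\newblock Inner models from extended logics: Part 2.
\newblock {\em J. Math. Log.}, Paper No. 2550009, 2025.

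\bibitem{KLZ}
R.~Ketchersid, P.~Larson, and J.~Zapletal.
\newblock Increasing $\delta^1_2$ and Namba-style forcing.
\newblock {\em J. Symbolic Logic}, 72(4):1372--1378, 2007.

\bibitem{Larson}
P.~B. Larson.
\newblock {\em The stationary tower. Notes on a course by W. Hugh Woodin}, volume~32 of {\em University Lecture Series}.
\newblock American Mathematical Society, Providence, RI, 2004.

\bibitem{MV}
M.~Magidor and J.~V\"a\"an\"anen.
\newblock New inner models from second order logics.
\newblock arXiv:2508.17672, 2025.

\bibitem{MU}
Y.~Matsubara and T.~Usuba.
\newblock On countable stationary towers.
\newblock arXiv:2010.13043, 2020.

\bibitem{Solovay}
R.~M. Solovay.
\newblock A model of set-theory in which every set of reals is Lebesgue measurable.
\newblock {\em Ann. of Math. (2)}, 92:1--56, 1970.

\bibitem{Steel}
J.~R. Steel.
\newblock Projectively well-ordered inner models.
\newblock {\em Ann. Pure Appl. Logic}, 74(1):77--104, 1995.

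\bibitem{Tanno}
T.~Tanno.
\newblock Stationary tower forcings and universally Baire sets.
\newblock arXiv:2312.10736, 2023.

\end{thebibliography}

\end{document}
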